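\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\e}[1]{\,{\rm e}^{#1}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bsF}{{\boldsymbol F}}
\newcommand{\bsh}{{\boldsymbol h}}
\newcommand{\bsk}{{\boldsymbol k}}
\newcommand{\bsn}{{\boldsymbol n}}
\newcommand{\bsu}{{\boldsymbol u}}
\newcommand{\bsz}{{\boldsymbol z}}
\newcommand{\bsrho}{{\boldsymbol\rho}}
\newcommand{\bszeta}{{\boldsymbol\zeta}}

\begin{document}

\title{Multispecies Virial Expansions by Finite Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jansen, Tate, Tsagkarogiannis and
Ueltschi on the convergence of the virial expansion for countably many species.
Each virial coefficient is a Taylor coefficient of the pressure composed with
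finitely many steps of an explicit iteration, and Cauchy's inequality then gives
the bound. The proof uses no inversion formula, no determinant and no fixed
point theorem. It also removes the summability assumptions of the theorem, and
it yields the constant $1$ and optimal radii.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec intro}

Mayer's theory of dilute gases \cite{M37} expresses both the pressure and the
density as power series in the activity. Eliminating the activity gives the
equation of state in the form of the virial series. For a single species,
Lebowitz and Penrose \cite{LP} bounded its coefficients by means of Lagrange
inversion. A mixture has one activity and one density for each species, so the
elimination involves a system of equations. If there are infinitely many
species, the estimates must be uniform in the size of that system.

Such estimates were obtained by Jansen, Tate, Tsagkarogiannis and Ueltschi
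\cite[Theorem 2.1]{JTTU}. Their proof starts from the Lagrange-Good formula
\cite{Good}, which represents a virial coefficient as a contour integral
containing a Jacobian determinant. They expand this determinant in principal
minors, conjugate the minors by suitable diagonal matrices, and apply
Hadamard's inequality together with Cauchy estimates for the entries. Two
summability assumptions make the resulting bound independent of the dimension.

Jansen, Kuna and Tsagkarogiannis \cite{JKT} later found an approach without
determinants; see also \cite{JKT2} and the review \cite{Tsa}. They write the
inversion as a fixed point equation for formal series and bound its solution by
induction on the degree. This is the closest earlier work to ours, and it also
covers uncountably many species, which we do not consider. Its hypothesis,
however, is a bound on series whose coefficients have been replaced by their
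moduli, whereas \cite{JTTU} only assumes bounds on the values of functions. The
criterion of \cite{JKT} does not recover the theorem of \cite{JTTU}, even for
one species (Section \ref{sec examples}).

In this article we prove the theorem of \cite{JTTU}, in a stronger form, from
Cauchy's inequality alone. The relation between activities $z_i$ and densities
$u_i$ reads $z_i = u_i/F_i(\bsz)$, where $F_i$ is a partial derivative of the
pressure. We substitute this equation into itself $m$ times, starting from
$\bsz=0$. A lower bound on $|F_i|$ keeps every iterate inside the domain of the
pressure, and the $m$th iterate inverts the relation up to degree $m$. A virial
coefficient of degree $m$ is therefore a Taylor coefficient of a function whose
values are values of the pressure. We do not need to know whether the iteration
converges.

The ingredients are classical. The fixed point equation is the one used in
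\cite{JKT}. That its iteration gains one degree at each step is a standard fact
about formal series, see e.g.\ \cite[Section 5]{Luz}. Iterating a holomorphic
map that sends a domain into itself is the idea behind the Earle-Hamilton
theorem \cite{EH}, and Sokal \cite[Remark 2.7]{Sok} discusses it for implicit
functions; in those works the iterates are shown to converge by contraction in
an invariant metric. Our contribution is to observe that finitely many iterates
already give the theorem of \cite{JTTU}. None of the results just quoted is used
in the proof.

Section \ref{sec virial} contains the statements and their proofs. The proof of
the main theorem consists of Lemma \ref{lem iteration} and the short argument
that follows it. In the rest of that section we deduce the companion results of
\cite{JTTU} on the inverse map, and we settle a question that is answered there
only in part. Section \ref{sec examples} shows that the radii are optimal and
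compares them with those of \cite{JKT}.

\section{General virial expansions}
\label{sec virial}

\subsection{Setting \& results}
\label{sec setting}

Species are labelled by $i \in \bbN = \{1,2,\dots\}$. A multi-index $\bsn$ is a
finitely supported sequence of non-negative integers, and its degree is
$|\bsn| = \sum_i n_i$. We write $\bsz^{\bsn} = \prod_i z_i^{n_i}$, and
$[\bsz^{\bsn}]\Phi$ for the coefficient of this monomial in a series $\Phi$. The
pressure and the densities are the formal series
\begin{equation}
\label{def p rho}
p(\bsz) = \sum_{|\bsn|\geq1} b(\bsn) \bsz^{\bsn}, \qquad
\rho_i(\bsz) = z_i F_i(\bsz), \qquad F_i = \frac{\partial p}{\partial z_i},
\end{equation}
with complex coefficients and with $F_i(0) \neq 0$ for all $i$.

Every formal series $\Phi(\bsz)$ can be expanded in the densities: there is a
unique formal series $\Phi^*(\bsu)$ such that
\begin{equation}
\label{def star}
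\Phi(\bsz) = \Phi^*(\bsrho(\bsz)).
\end{equation}
Indeed, $\bsrho(\bsz)^{\bsn} = \bsz^{\bsn} \bsF(\bsz)^{\bsn}$, so
\eqref{def star} is the triangular system
\begin{equation}
\label{triangular}
[\bsz^{\bsk}] \Phi = \bsF(0)^{\bsk} \, [\bsu^{\bsk}] \Phi^*
+ \sum_{\bsn \leq \bsk,\ \bsn \neq \bsk} \bigl( [\bsu^{\bsn}] \Phi^* \bigr)
\, [\bsz^{\bsk}] \bsrho(\bsz)^{\bsn},
\end{equation}
where $\bsn \leq \bsk$ is meant entrywise. It is solved by recursion on
$|\bsk|$. Two properties can be read off from \eqref{triangular}.
\begin{itemize}
\item[(i)] If $n_i=0$ for all $i>N$, then $[\bsu^{\bsn}]\Phi^*$ does not change
when we set $z_i=0$ for all $i>N$ in $\Phi$ and in $\bsrho$.
\item[(ii)] If $\Phi$ and $\Psi$ agree up to degree $m$, then so do $\Phi^*$ and
$\Psi^*$.
\end{itemize}
The {\it virial coefficients} are $c(\bsn) = [\bsu^{\bsn}] p^*$; in other words,
$p(\bsz) = \sum_{\bsn} c(\bsn) \bsrho(\bsz)^{\bsn}$.

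\begin{theorem}
\label{thm virial}
Let $R_i>0$ and $a_i \in \bbR$, $i \in \bbN$, and let
$D = \{ \bsz \in \bbC^{\bbN} : |z_i| < R_i \text{ for all } i \}$. Suppose that
\begin{itemize}
\item the series $p$ is absolutely convergent at every point of $D$;
\item $\displaystyle \Bigl| \frac{\partial p}{\partial z_i} \Bigr| \geq
\e{-a_i}$ on $D$, for every $i$.
\end{itemize}
Then, for every multi-index $\bsn$,
\begin{equation}
\label{main bound}
|c(\bsn)| \leq \sup_{\bsz \in D} |p(\bsz)| \,
\prod_{i\geq1} \Bigl( \frac{\e{a_i}}{R_i} \Bigr)^{n_i}.
\end{equation}
\end{theorem}

Let us check that this contains \cite[Theorem 2.1]{JTTU}. That theorem has the
same first assumption. It further assumes that
$|\log \partial p/\partial z_i| < a_i$ on $D$, for some value of the logarithm,
and that there are $0<r_i<R_i$ with
\begin{equation}
\label{summability}
\sum_{i\geq1} \sqrt{\frac{r_i}{R_i}} < \infty, \qquad
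\sum_{i\geq1} \frac{r_i a_i^2}{R_i} < \infty.
\end{equation}
Its conclusion is $|c(\bsn)| \leq C \sup_D |p| \prod_i (\e{a_i}/r_i)^{n_i}$, with
a constant $C$ that depends only on the $r_i$, $R_i$, $a_i$. The bound on the
logarithm implies our second assumption, and $1/R_i < 1/r_i$. Hence
\eqref{main bound} gives that conclusion with $C=1$, and \eqref{summability} is
not needed.

If $p$ is bounded on $D$, the virial series converges absolutely on
\begin{equation}
D' = \Bigl\{ \bsu \in \bbC^{\bbN} : |u_i| < R_i \e{-a_i} \text{ for all } i, \
\sum_{i\geq1} \frac{\e{a_i} |u_i|}{R_i} < \infty \Bigr\},
\end{equation}
because for $\bsu \in D'$ we have
\begin{equation}
\label{geometric}
\sum_{\bsn} \prod_{i\geq1} \Bigl( \frac{\e{a_i} |u_i|}{R_i} \Bigr)^{n_i}
= \prod_{i\geq1} \Bigl( 1 - \frac{\e{a_i} |u_i|}{R_i} \Bigr)^{-1} < \infty.
\end{equation}
The domain found in \cite{JTTU} is the subset of $D'$ obtained by writing $r_i$
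for $R_i$.

We turn to the activities as functions of the densities. Let $\zeta_i(\bsu)$ be
the series $\Phi^*$ for $\Phi(\bsz) = z_i$, so that
$\bszeta(\bsrho(\bsz)) = \bsz$. Uniqueness in \eqref{def star} gives
$\Phi^* = \Phi \circ \bszeta$ for every $\Phi$, and in particular
$\bsrho(\bszeta(\bsu)) = \bsu$. Thus $\bszeta$ is the two-sided formal inverse
of $\bsrho$. The authors of \cite{JTTU} ask whether it maps their domain of
densities into $D$, and they show that it does so for small enough densities.
Part (a) below sharpens their Theorem 2.2, and part (b) answers the question.

\begin{theorem}
\label{thm bound z}
The assumptions of Theorem \ref{thm virial} imply the following.
\begin{itemize}
\item[(a)] For all multi-indices $\bsn$ and $\bsk$,
\[
\Bigl| [\bsu^{\bsn}] \frac{\bszeta(\bsu)^{\bsk}}{\bsu^{\bsk}} \Bigr|
\leq \prod_{i\geq1} \frac{\e{a_i (n_i+k_i)}}{R_i^{n_i}}.
\]
\item[(b)] For $\bsu \in D'$, each series $\zeta_i(\bsu)$ converges absolutely
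and $|\zeta_i(\bsu)| \leq \e{a_i} |u_i|$. The point $\bszeta(\bsu)$ lies in $D$
and satisfies $\bsrho(\bszeta(\bsu)) = \bsu$.
\item[(c)] If $p$ is bounded on $D$, then
$p(\bszeta(\bsu)) = \sum_{\bsn} c(\bsn) \bsu^{\bsn}$ for all $\bsu \in D'$.
\end{itemize}
\end{theorem}

Both theorems are proved in Section \ref{sec iteration}.

\subsection{An inverse function theorem}
\label{sec inverse}

It plays no role that the $F_i$ are the derivatives of a single function. For
any formal series $F_i$ with $F_i(0) \neq 0$ we may put
$\rho_i(\bsz) = z_i F_i(\bsz)$ and define $\Phi^*$ and $\bszeta$ as before.
Properties (i) and (ii) remain true.

\begin{theorem}
\label{thm inverse}
Suppose that, for every $i$,
\begin{itemize}
\item the series $F_i$ is absolutely convergent at every point of $D$;
\item $|F_i| \geq \e{-a_i}$ on $D$.
\end{itemize}
Then statements {\rm (a)} and {\rm (b)} of Theorem \ref{thm bound z} hold.
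\end{theorem}

The case $|\bsk|=1$ of (a) contains \cite[Theorem 2.3]{JTTU}, again with $C=1$
and without \eqref{summability}.

\subsection{Finite iteration \& bounds of virial coefficients}
\label{sec iteration}

By (i), each coefficient can be computed with finitely many variables. We
therefore work in the polydisks
\[
D_N = \{ \bsz \in \bbC^N : |z_i| < R_i \ \forall i \}, \qquad
U_N = \{ \bsu \in \bbC^N : |u_i| < R_i \e{-a_i} \ \forall i \},
\]
which we regard as subsets of $D$ and $D'$ by appending zeros. Cauchy's
inequality states that the Taylor coefficients at the origin of a holomorphic
function $q$ on $U_N$ satisfy
\begin{equation}
\label{Cauchy}
\bigl| [\bsu^{\bsn}] q \bigr| \leq \sup_{U_N} |q| \,
\prod_{i=1}^N \Bigl( \frac{\e{a_i}}{R_i} \Bigr)^{n_i}.
\end{equation}

\begin{lemma}
\label{lem iteration}
Let $F_1,\dots,F_N$ be holomorphic on $D_N$ with $|F_i| \geq \e{-a_i}$, and let
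$\rho_i(\bsz) = z_i F_i(\bsz)$. The recursion
\begin{equation}
\label{recursion}
\bsh^{(0)}(\bsu) = 0, \qquad
h_i^{(m+1)}(\bsu) = \frac{u_i}{F_i(\bsh^{(m)}(\bsu))}
\end{equation}
defines holomorphic maps $\bsh^{(m)} : U_N \to D_N$, and
\[
\bsh^{(m)}(\bsrho(\bsz)) = \bsz + O(\|\bsz\|^{m+1})
\qquad \text{as } \bsz \to 0.
\]
\end{lemma}

\begin{proof}
Both claims hold for $m=0$. Assume that they hold for $m$. Then $\bsh^{(m+1)}$ is
holomorphic on $U_N$, and it takes values in $D_N$ because
\[
|h_i^{(m+1)}(\bsu)| \leq \e{a_i} |u_i| < R_i.
\]
For $\bsz$ near $0$ we have $\bsrho(\bsz) \in U_N$. Since $F_i$ is Lipschitz near
$0$ and bounded away from zero,
\[
h_i^{(m+1)}(\bsrho(\bsz))
= \frac{z_i \, F_i(\bsz)}{F_i \bigl( \bsz + O(\|\bsz\|^{m+1}) \bigr)}
= z_i \bigl( 1 + O(\|\bsz\|^{m+1}) \bigr)
= z_i + O(\|\bsz\|^{m+2}). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm virial}]
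Fix $\bsn$, take $m \geq |\bsn|$, and choose $N$ such that $n_i=0$ for $i>N$. By
(i) we may set $z_i=0$ for $i>N$. Then $p$ is holomorphic on $D_N$, and the lemma
applies to $F_i = \partial p/\partial z_i$. The function
$q = p \circ \bsh^{(m)}$ is holomorphic on $U_N$, and
\[
\sup_{U_N} |q| \leq \sup_D |p|, \qquad
q(\bsrho(\bsz)) = p(\bsz) + O(\|\bsz\|^{m+1}).
\]
So the Taylor series of $q \circ \bsrho$ agrees with $p$ up to degree $m$. As
$(q \circ \bsrho)^* = q$, property (ii) gives $c(\bsn) = [\bsu^{\bsn}] q$. Now
\eqref{main bound} follows from \eqref{Cauchy}.
\end{proof}

This completes the proof of the main theorem. For the two companion theorems we
apply the same argument to other functions, and only then let $m \to \infty$.

\begin{proof}[Proof of Theorem \ref{thm inverse}]
Let $\Phi$ be a bounded holomorphic function on $D_N$. By the lemma,
$\Phi \circ \bsh^{(m)} \circ \bsrho$ and $\Phi$ agree up to degree $m$. From (ii)
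and \eqref{Cauchy} we get
\begin{align}
[\bsu^{\bsn}] (\Phi \circ \bsh^{(m)}) &= [\bsu^{\bsn}] \Phi^*
&& \text{for } m \geq |\bsn|, \label{stabilise} \\
\bigl| [\bsu^{\bsn}] (\Phi \circ \bsh^{(m)}) \bigr| &\leq \sup_{D_N} |\Phi|
\prod_{i=1}^N \Bigl( \frac{\e{a_i}}{R_i} \Bigr)^{n_i}
&& \text{for all } m. \label{dominate}
\end{align}
For (a), choose $N$ such that $\bsn$ and $\bsk$ vanish beyond $N$, and take
$\Phi = 1/\bsF^{\bsk}$. Then $|\Phi| \leq \prod_i \e{a_i k_i}$, and
$\Phi^*(\bsu) = \bszeta(\bsu)^{\bsk}/\bsu^{\bsk}$ because
$\bsrho(\bsz)^{\bsk} \Phi(\bsz) = \bsz^{\bsk}$. So (a) follows from
\eqref{stabilise} and \eqref{dominate}.

We now prove (b). Absolute convergence on $D'$ follows from (a) and
\eqref{geometric}. Suppose first that $\bsu \in U_N$. By \eqref{stabilise},
\eqref{dominate} and \eqref{geometric}, dominated convergence applies to the
Taylor series of $\Phi \circ \bsh^{(m)}$, and
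\begin{equation}
\label{limit m}
\Phi^*(\bsu) = \lim_{m\to\infty} \Phi(\bsh^{(m)}(\bsu)).
\end{equation}
Take $\Phi = 1/F_i$ and multiply by $u_i$. This gives
$\zeta_i(\bsu) = \lim_m h_i^{(m+1)}(\bsu)$ and
$|\zeta_i(\bsu)| \leq \e{a_i} |u_i| < R_i$. Hence $\bszeta(\bsu) \in D_N$, and
passing to the limit in \eqref{recursion} gives $\bsrho(\bszeta(\bsu)) = \bsu$.

For general $\bsu \in D'$, let $\bsu_N = (u_1,\dots,u_N,0,\dots) \in U_N$.
Absolute convergence gives $\zeta_i(\bsu_N) \to \zeta_i(\bsu)$, so
$|\zeta_i(\bsu)| \leq \e{a_i} |u_i|$ and $\bszeta(\bsu) \in D$. The points
$\bszeta(\bsu_N)$ are all dominated entrywise by the point
$(\e{a_i} |u_i|)_{i \in \bbN}$ of $D$. By dominated convergence,
\begin{equation}
\label{limit N}
\Psi(\bszeta(\bsu)) = \lim_{N\to\infty} \Psi(\bszeta(\bsu_N))
\end{equation}
for every series $\Psi$ that converges absolutely on $D$. The choice
$\Psi = \rho_i$ gives $\rho_i(\bszeta(\bsu)) = u_i$.
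\end{proof}

\begin{proof}[Proof of Theorem \ref{thm bound z}]
The series $\partial p/\partial z_i$ converges absolutely at each $\bsz \in D$,
since $p$ still does after a small increase of $|z_i|$. Thus (a) and (b) are a
special case of Theorem \ref{thm inverse}. Eq.\ \eqref{limit m} with $\Phi=p$
gives (c) on each $U_N$. It extends to $D'$ by \eqref{limit N} with $\Psi=p$ and
by the absolute convergence of the virial series.
\end{proof}

\section{Two examples}
\label{sec examples}

Our first example shows that none of the radii $s_i = R_i \e{-a_i}$ in
Theorem \ref{thm virial} can be increased, even at the price of a larger
constant. Let $R_i$ and $a_i$ be any parameters with $\sum_i s_i < \infty$, and
put
\begin{equation}
p(\bsz) = \sum_{i\geq1} s_i \bigl( {\rm e} - \e{1 - z_i/R_i} \bigr), \qquad
\text{so that} \qquad
\frac{\partial p}{\partial z_i} = \e{-a_i + 1 - z_i/R_i}.
\end{equation}
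This pressure is bounded on $D$ and satisfies the assumptions of
Theorem \ref{thm virial}. If all $a_i \geq 1$, it also satisfies the condition
$|\log \partial p/\partial z_i| < a_i$ of \cite{JTTU}. Let $P$ be the virial
series restricted to the $i$th coordinate axis, and suppose that its radius of
convergence exceeds $s_i$. With $z_i = R_i t$, we have
\begin{equation}
P \bigl( s_i \, t \e{1-t} \bigr) = s_i \bigl( {\rm e} - \e{1-t} \bigr)
\end{equation}
for small $t$. Since $0 \leq t \e{1-t} \leq 1$ on $[0,1]$, this identity extends
analytically to a neighbourhood of $[0,1]$. At $t=1$ the left side has
derivative $0$ and the right side has derivative $s_i$, a contradiction.

Our second example concerns the criterion of \cite[Theorem 2.3]{JKT}. For one
species with $\rho(z) = z \e{-A(z)}$ and $A(z) = \sum_{n\geq1} \alpha_n z^n$, it
states that the inverse series converges absolutely at $u$ if there is $b \geq 0$
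such that
\begin{equation}
\label{JKT criterion}
\sum_{n\geq1} |\alpha_n| \bigl( \e{b} |u| \bigr)^n \leq b.
\end{equation}
Take $A(z) = (z + z^2 - z^3)/6$, and let $p$ be the primitive of $\e{-A}$ that
vanishes at $0$. With $t = \e{b} |u|$, condition \eqref{JKT criterion} forces
\[
|u| \leq t \e{-(t+t^2+t^3)/6} \leq \e{-1/2} \approx 0.607,
\]
the maximum being attained at $t=1$. On the other hand, for
$z = \e{{\rm i}\theta}$ we have
$6|A(z)| = |1 - 2{\rm i} \sin\theta| \leq \sqrt5$. Theorems \ref{thm virial} and
\ref{thm bound z} therefore apply with $R=1$ and $a = \sqrt5/6$. They give
convergence of the virial series and of the inverse series for
\[
|u| < \e{-\sqrt5/6} \approx 0.689.
\]
The theorems of \cite{JTTU} give the same disk on letting $r \uparrow R$. So
replacing coefficients by their moduli loses part of the domain of \cite{JTTU},
while the iteration \eqref{recursion} retains all of it.

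\end{document}
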